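\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The space of transverse contact structures on a Seifert 3--manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stable homotopy type of the space of positive contact
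structures transverse to the fibers of an oriented Seifert 3--manifold.
When non--empty, this space is stably an explicit wedge of spheres. It is
contractible if and only if the Euler number is negative.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A plane field transverse to the fibers of a circle bundle over a surface is
a connection with structure group $\mathrm{Diff}(S^1)$. It is a foliation
when its curvature vanishes, and a positive contact structure when its
curvature is positive. The Milnor--Wood inequality says when flat
connections exist, and it was extended to Seifert fibrations by Eisenbud,
Hirsch, Jankins, Neumann and Naimi~\cite{EHN,JN,Na}. The contact analogue
was proved for circle bundles by Giroux~\cite{Gi} and Sato and
Tsuboi~\cite{ST}, and for all Seifert fibrations by Lisca and
Mati\'c~\cite{LM}; see also Honda~\cite{Ho}.

Let $M\to\Sigma$ be a Seifert fibration of a closed oriented 3--manifold,
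with normalized invariants
$\{b,g;(\alpha_1,\beta_1),\ldots,(\alpha_r,\beta_r)\}$ as in~\cite{LM}.
The surface $\Sigma$ need not be orientable. Put
\[
\chi=\chi(\Sigma),\qquad k=2-\chi,\qquad s_0=b,\qquad
s_i=\beta_i/\alpha_i\quad(1\le i\le r),
\]
so that the Euler number is $e(M)=-\sum_{i=0}^r s_i$. Define $\la_0=0$ and,
for $n\ge1$,
\[
d_n=-\chi+\sum_{i=0}^r\lceil ns_i\rceil,\qquad
\la_n=\sum_{m=1}^n(2d_m+\chi).
\]
Let $\T(M)$ be the space of positive contact structures transverse to the
fibers, with the $C^\infty$ topology. The theorem of Lisca and Mati\'c, in
the form given to it by Massot for orientable bases, reads as follows.

\begin{thm}[\cite{LM,Ma}]\label{t:quoted}
$\T(M)$ is non--empty if and only if $d_n\ge0$ for some $n\geq 1$.
\end{thm}

Later work has dealt mostly with isotopy classes. Massot~\cite{Ma}
classified transverse structures up to isotopy over orientable bases of
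positive genus. Over the sphere, Cavallo and Matkovi\v c~\cite{CM1,CM2}
classified the larger family of structures with negative twisting. Massoni
and Zung~\cite{MZ} study the existence problem for more general flows.
Isotopy invariants separate some components of $\T(M)$, a fact which
Bowden~\cite{Bo} applied to flat connections, and Geiges and
Gonzalo~\cite{GG} found essential loops of contact structures on torus
bundles. However, an isotopy need not pass through transverse structures,
and we know of no earlier determination of the components or the homology
of $\T(M)$ in general.

Our first result shows that each $n$ with $d_n\ge0$ contributes a definite
piece of $\T(M)$. Give $\R^k$ its standard subdivision into unit cubes.

\begin{thm}\label{t:cells}
$\T(M)$ is weakly homotopy equivalent to a CW complex with one cell of
dimension
\[
\la_{n-1}+2i+\dim\Delta+\epsilon
\]
for each choice of $n\ge1$, $i\ge0$, $\epsilon\in\{0,1\}$ and a cell
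$\Delta$ of $\R^k$ with $i+\dim\Delta\le d_n$.
\end{thm}

Theorem~\ref{t:quoted} is the statement that this complex has a cell. Many
of the cells cancel stably, and we can say exactly what is left.

\begin{defi}
An integer $n\ge1$ is \emph{high} if $d_n>-\chi$, \emph{low} if $d_n<0$,
and \emph{middle} otherwise. Discard the integers which are both high and
low; this happens only when $\Sigma=S^2$ and $d_n=-1$. Let $n<n'$ be
consecutive among the remaining integers. Then $n$ is a \emph{peak} if $n$
is high and $n'$ is low, and a \emph{valley} if $n$ is not high and $n'$ is
not low.
\end{defi}

\begin{thm}\label{t:main}
If $\T(M)$ is non--empty, its suspension spectrum is the wedge of
\begin{enumerate}
\item[(a)] one sphere of dimension $\la_n-1$ for each peak $n$;
\item[(b)] one sphere of dimension $\la_n$ for each valley $n$;
\item[(c)] for each middle $n$, a countable infinity of spheres of
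dimension $\la_{n-1}+d_n$ and, if $\Sigma$ is orientable, a countable
infinity of spheres of dimension $\la_{n-1}+d_n+1$.
\end{enumerate}
In particular, $\widetilde H_*(\T(M);\Z)$ is free on these spheres.
\end{thm}

\begin{cor}\label{c:main}
\begin{enumerate}
\item[(a)] $\T(M)$ is contractible if and only if $e(M)<0$.
\item[(b)] Let $\Sigma$ be orientable of genus $g$. The components of
$\T(M)$ are as follows. Each $n$ with $\la_{n-1}=0$ and $d_n=0$ contributes
a family of components indexed by $\Z^{2g}$. If $d_1>0$ there is exactly
one further component, and otherwise there is none.
\end{enumerate}
\end{cor}

For example, let $M$ be a circle bundle with $g\ge1$ and
$0\le e(M)\le2g-2$. Then $d_n=2g-2-ne(M)$. Each $n$ with $d_n\ge0$ gives
homology of infinite rank in degrees $nd_n$ and $nd_n+1$ and, if $n\ge2$,
a copy of $\Z$ in degree $(n-1)d_n$. For $g=0$, $b=-3$ and six fibers of
type $(2,1)$, we get one sphere in each dimension $\ge2$. For the Brieskorn
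sphere $-\Sigma(2,3,23)$, the space $\T(M)$ is equivalent to three disjoint
circles. They come from $n=5,11,17$, in agreement with the twisting numbers
listed in~\cite{CM2}.

These results do not give the unstable homotopy type in general, because we
do not determine the attaching maps in Theorem~\ref{t:cells}.

The proof starts, as in~\cite{Gi,Ho,ST}, by turning positive curvature into
an inequality for the holonomy. We test this inequality on finitely many
points of a fiber and record how their images interleave. Step functions
and interleavings were used by Calegari and Walker~\cite{CW} to maximize
rotation numbers. We organize the tests into a category and build $\T(M)$
from it one object at a time. The cells come from the interleavings which
alternate perfectly.

The odd spheres arising along the way resemble those of Adamaszek and
Adams~\cite{AA}. The sequence $\la_n/2$ is an analogue of N\'emethi's
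$\tau$--function~\cite{Ne}, and the $d_n$ are degrees of line bundles of
the kind occurring in~\cite{MOY}. We use neither Floer homology nor the
results on contact structures quoted above.

In Section~\ref{s:hol} we pass to the holonomy, and in
Section~\ref{s:stairs} we study the category of tests.
Theorems~\ref{t:cells} and~\ref{t:main} are proved in
Sections~\ref{s:cells} and~\ref{s:main}, and Corollary~\ref{c:main} in
Section~\ref{s:cor}.

\section{Holonomy}\label{s:hol}

Equivalences of spaces are weak homotopy equivalences. All limits,
colimits, pushouts and Kan extensions are homotopical, and $|\C|$ denotes
the nerve of a category or poset. We use two standard facts.
\begin{enumerate}
\item[(A)] If $U\subset X\times Y$ is open and all fibers of $U\to X$ are
contractible, then $U\to X$ is an equivalence~\cite[Lemma~2.2]{We}.
\item[(B)] Let $(O_\mu)$ be a monotone family of open subsets of $X$,
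indexed by a poset. If $\{\mu: x\in O_\mu\}$ is contractible for every
$x\in X$, then $\colim O_\mu\simeq X$~\cite[Theorem~A.3.1]{Lu}.
\end{enumerate}

Let $\tau_s(x)=x+s$, and let $G$ be the group of increasing homeomorphisms
of $\R$ commuting with $\tau_1$, with the uniform topology. We write $\rot$
for the translation number. Inequalities between maps are pointwise. If
$c\in G$ and $\psi=\frac1N(\id+c+\cdots+c^{N-1})$, then
$\psi c-\psi=\frac1N(c^N-\id)$. Therefore
\begin{equation}\label{e:average}
\text{$c$ has conjugates arbitrarily close to $\tau_{\rot c}$.}
\end{equation}

Let $\mathcal R$ be the convex set of tuples
$\rho=(a_1,\ldots,a_k;\psi_0,\ldots,\psi_r)$, where each $\psi_i\in G$ is
taken modulo additive constants. If $\Sigma$ is orientable, $a_j\in G$.
Otherwise $a_j$ is a decreasing homeomorphism with $a_j(x+1)=a_j(x)-1$. Put
\[
c_i=\psi_i^{-1}\tau_{s_i}\psi_i,\qquad w=u\,c_r\cdots c_0,
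\]
where $u=[a_1,a_2]\cdots[a_{k-1},a_k]$ in the first case and
$u=a_1^2\cdots a_k^2$ in the second. The variable $\psi_0$ does not affect
$w$ and is there only for uniformity. An element $\psi\in G$ acts on
$\mathcal R$ by $a_j\mapsto\psi a_j\psi^{-1}$ and
$\psi_i\mapsto\psi_i\psi^{-1}$. This action conjugates $w$.

\begin{prop}\label{p:hol}
$\T(M)$ is equivalent to $P=\{\rho\in\mathcal R: w>\id\}$.
\end{prop}

\begin{proof}
Over an orbifold chart, a transverse plane field is the kernel of
$d\theta+A\,dx+B\,dy$. It is a positive contact structure where its
curvature
\[
K=B_x-A_y+BA_\theta-AB_\theta
\]
is positive. Let $S\subset\Sigma$ consist of $k$ standard loops at a
regular point and $r$ arcs from that point to the cone points. Identify
$\Sigma\setminus S$ with $\R^2$, and let $D_0=[-1,1]^2$. Let $\T'$ be the
space of connections with $K\ge0$ everywhere and $K>0$ over $D_0$. Let
$\T''$ consist of those which are flat near $S$; compact families in $\T''$
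are understood to be flat on a common neighborhood of $S$.

We show that $\T(M)\subset\T'$ is an equivalence by spreading the curvature,
as in~\cite{ET}. Fix a connection in $\T'$ and a point $z\in\Sigma$. Take a
rectangle, immersed in the orbifold sense, which starts near $z$ and ends
inside $D_0$. Trivialize over it so that $A=0$. Perturb $B$ by a bump
function of $(x,y)$ whose $x$--derivative is positive at $z$ and negative
only in the interior of $D_0$. A finite sum $\eta$ of such perturbations
has positive linearized curvature outside the interior of $D_0$. This
condition is convex in $\eta$ and open in the connection, so $\eta$ can be
chosen continuously over a compact family. Adding $\varepsilon\eta$ moves
the family into $\T(M)$ for all small $\varepsilon>0$.

Next, collapse strips around the edges of $S$, and then disks around its
vertices. This gives a homotopy of smooth orbifold maps with non--negative
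Jacobian, preserving $S$ and fixing $D_0$. It starts at the identity and
ends at a map sending a neighborhood of $S$ into $S$. Lifting it to $M$ and
pulling back connections shows that $\T''\subset\T'$ is an equivalence.

A connection in $\T''$ determines the holonomies $a_j$ of the loops and the
parallel transports $\psi_i$ along the arcs. We lift them to $\R$ by
comparison with a fixed isometric connection. Over $\R^2$, trivialize along
the horizontal lines and along a vertical line far to the left. The
connection becomes $d\theta+B\,dy$, where $B=0$ far to the left and $B_x$
is non--negative, compactly supported and positive over $D_0$. Far to the
right, $B$ generates a monotone path from $\id$ to the holonomy around the
disk. This holonomy is $w(\rho)$, the usual relator of
$\pi_1(M)$~\cite{EHN}. With our conventions it equals $\tau_{-e(M)}$ for an
isometric connection, as in~\cite[Proposition~3.1]{LM}.

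Conversely, compatible data $(\rho,B)$ can be glued continuously to a
connection. It is unique up to the convex group of fiberwise
diffeomorphisms $x\mapsto x+f(x)$ with $f=0$ over the vertices of $S$. For
a given path, the possible $B$ form a convex set. For a given $\rho$, the
possible paths form a convex set, non--empty exactly when $w>\id$. In both
cases linear interpolation gives a continuous choice. So $\T''$ is
equivalent to the space of smooth elements of $P$. Finally, $P$ is open in
$\mathcal R$, and covering it by convex balls shows that it is equivalent
to that space.
\end{proof}

\section{Staircases}\label{s:stairs}

A \emph{staircase} $h$ with $n$ corners is a sequence of points
$(x_i,y_i)_{i\in\Z}$ with $(x_{i+n},y_{i+n})=(x_i+1,y_i+1)$. We require
that $x_i<x_{i+1}$, that $y_i\le y_{i+1}$, and that no $x_i$ equals a
$y_j$. We identify $h$ with the step function equal to $y_i$ on
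$[x_i,x_{i+1})$. Let $\A$ be the topological category of staircases, with
\[
\Hom(h,h')=\{\psi\in G:\psi h\psi^{-1}\ge h'\}.
\]
The action of $G$ makes
\[
V(h)=\{\rho\in\mathcal R: w(x_i)>y_i\text{ for all }i\}
\]
into a functor from $\A$ to spaces.

Let $\MM_n$ be the lattice of non--decreasing maps $H\colon\Z\to\Z$ with
$H(i+n)=H(i)+n$. Its bijective elements are the \emph{shifts}
$\si_p(i)=i+p$. The others form a subset $I_n$. A composite is a shift only
if all its factors are.

We regard $H\in\MM_n$ as the staircase with corners
$\bigl(i/n,(H(i)+\frac12)/n\bigr)$. If $H\ge H'$, then $\id$ is a morphism
$H\to H'$. The staircase $\si_p\in\MM_n$ will be called the \emph{lattice
point} $(p,n)$. It has \emph{slope} $p/n$, \emph{column} $n$ and
\emph{multiplicity} $\gcd(p,n)$. The interval $[\si_p,\si_{p+1}]$ consists
of the maps $\si_p+J$ obtained by adding the indicator function of a subset
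$J\subset\Z/n$. We call it a \emph{cube} of column $n$.

\begin{lem}\label{l:hom}
\begin{enumerate}
\item[(a)] Every staircase is equivalent in $\A$ to a lattice point. If
$H\in I_n$, that point can be taken in a column $<n$.
\item[(b)] For lattice points $v,v'$, the space $\Hom(v,v')$ is
contractible if $v$ has the greater slope, and empty if $v$ has the smaller
slope.
\item[(c)] If $v,v'$ have equal slopes and multiplicities $l,l'$, the
components of $\Hom(v,v')$ are contractible. They correspond, compatibly
with composition, to the non--decreasing maps $\phi\colon\Z\to\Z$ with
$\phi(i+l')=\phi(i)+l$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that some gap $(x_i,x_{i+1})$ contains no $y_j$, as happens for
$H\in I_n$. Let $h'$ be obtained by deleting the $i$--th corner and its
translates. Then $\id\in\Hom(h,h')$. Choose $\psi\le\id$, supported near
$[x_i,x_{i+1}]+\Z$, with $\psi(x_{i+1})=x_i$. Then $\psi\in\Hom(h',h)$. The
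segment from $\id$ to $\psi$ fixes the $y_j$ and moves no $x_j$ to the
right, so it consists of endomorphisms of both $h$ and $h'$. Thus
$h\simeq h'$. If every gap contains a $y_j$, then each contains exactly
one, and $h$ is conjugate to a lattice point.

(b), (c) Let $v=(p,n)$, $v'=(p',n')$ and $\psi\in\Hom(v,v')$. Put
$\phi(i)=\lfloor n\psi^{-1}(i/n')\rfloor$. The inequality defining
$\Hom(v,v')$ gives $\phi(i+p')\le\phi(i)+p$. Iterating $n'$ times gives
$p'/n'\le p/n$.

If the slopes agree, all these inequalities are equalities. It follows that
$\phi(i+l')=\phi(i)+l$ and that $\psi^{-1}$ maps $[i,i+\frac12]/n'$ into
$[\phi(i),\phi(i)+\frac12]/n$. Conversely these conditions imply
$\psi\in\Hom(v,v')$. For each $\phi$ they define a non--empty convex set of
maps $\psi^{-1}$. This proves (c).

Now let $p/n>s>p'/n'$. Round off the steps of $v$ from below and those of
$v'$ from above, without changing translation numbers. By~\eqref{e:average}
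there are $\psi_1,\psi_2$ with
$\psi_1v\psi_1^{-1}\ge\tau_s\ge\psi_2v'\psi_2^{-1}$. So
$\gamma_x=\psi_2^{-1}\tau_x\psi_1$, $x\in\R$, is a path in $\Hom(v,v')$.
This space is closed under pointwise maxima. As $x$ increases,
$\max(\psi,\gamma_x)$ deforms any compact family of morphisms $\psi$ to a
constant family.
\end{proof}

We may therefore treat the lattice points as an ordinary category
equivalent to $\A$. The points of a given slope form a copy of the
paracyclic category $\Lambda$, which is self--dual and has contractible
nerve~\cite[Appendix~B]{NS}. The automorphism group of $(p,n)$ is $\Z$,
generated by $t=\tau_{1/n}$.

For a functor $F$ on $\A$, let $L_mF$ and $R_mF$ be the left and right Kan
extensions of its restriction to the columns $\le m$.

\begin{lem}\label{l:kan}
Let $F$ take values in spaces or spectra, and let $n>m$.
\begin{enumerate}
\item[(a)] $L_mF$ sends the cubes of column $n$ to pushout cubes. For
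spectra, so does $R_mF$.
\item[(b)] $L_{n-1}F(p,n)\simeq\colim\{F(H):H\in I_n,\ H\ge\si_p\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $\psi\in\Hom(h,h')$ \emph{strict} if the corners of $h'$ lie in the
interior of the region under $\psi h\psi^{-1}$. Strict morphisms form an
open subset of $G$. Its inclusion in $\Hom(h,h')$ is an equivalence:
compose with a small isotopy moving the $x'_i$ left and the $y'_i$ right.
So we may work with strict morphisms.

Let $v$ be a lattice point in a column $<n$. Given $\psi$, there is a
largest $H_\psi\in\MM_n$ such that $\psi$ is a strict morphism
$v\to H_\psi$. It takes fewer than $n$ values modulo $n$, so
$H_\psi\in I_n$. Hence, if $H_\psi\ge\si_p$, both posets
\[
\{H\in I_n:\si_p\le H\le H_\psi\},\qquad
\{J\ne\emptyset:\si_p+J\le H_\psi\}
\]
have a greatest element. By (B), the functor $\Hom(v,-)$ sends cubes to
pushouts, and its value at $\si_p$ is the colimit of its values at the
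$H\in I_n$ with $H\geq\si_p$. Both properties pass to $L_mF$, which is a
colimit of such functors. Since $L_{n-1}F(H)\simeq F(H)$ for $H\in I_n$ by
Lemma~\ref{l:hom}(a), this proves the assertions about left extensions.

Now let $\psi\colon\si_{p+1}\to v$ be strict. Each corner of $v$ imposes a
lower bound on just one value of $\si_p+J$. So there is a least $J$ for
which $\psi\colon\si_p+J\to v$ is strict, and $|J|<n$. By (B), $\Hom(-,v)$
sends cubes to pushouts. Therefore $R_mF$ sends them to pullbacks, which
for spectra are pushouts.
\end{proof}

Part (a) of the next lemma is an instance of the Reedy formalism;
compare~\cite{HRS}. The subscript $h\Z$ denotes homotopy orbits of $t$,
that is, a mapping torus.

\begin{lem}\label{l:add}
Let $v$ be a lattice point of multiplicity $l$. Let $\C$ be a set of
lattice points whose points on the ray through $v$ are exactly those of
multiplicity $<l$. Regard $\C$ as a full subcategory.
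\begin{enumerate}
\item[(a)] $\colim_{\C\cup v}F$ is obtained from $\colim_\C F$ by attaching
the pair
\[
\Bigl(\bigl(F(v),\colim_{\C\downarrow v}F\bigr)\times
\bigl(\mathrm{pt},|v\downarrow\C|\bigr)\Bigr)_{h\Z}.
\]
The dual statement holds for limits of spectra.
\item[(b)] Suppose that $\C$ has $N$ points of smaller slope than $v$, and
that they form an initial segment of each ray they meet. Then
$|v\downarrow\C|\simeq S^{l-2+2N}$. The same holds for $|\C\downarrow v|$
and the points of greater slope.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The claim is that a natural square is a pushout. Its corners commute
with colimits in $F$, so we may take $F=\Hom(v',-)$. If $v'\in\C$, both
colimits are contractible and the pair is trivial.

Let $v'=v$. Then $\colim_{\C\downarrow v}F$ is the nerve of the category of
factorizations of endomorphisms of $v$ through $\C$. An invertible $\phi$
has no such factorization. For any other $\phi$, the category of
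factorizations contracts onto the factorization through the image of
$\phi$. So the pair attached is $(\mathrm{pt},|v\downarrow\C|)$, and it is
attached to $\colim_\C F=|v\downarrow\C|$ by the identity. The result is
contractible, as required. The same argument applies to $\A^{\rm op}$.

(b) By Lemma~\ref{l:hom}, each nerve is the join of the contributions of
the individual rays. Factoring through images identifies the contribution
of the ray of $v$ with the poset of proper non--empty subsets of $\Z/l$.
This is $S^{l-2}$.

Any other ray contributes the nerve of the subcategory
$\Lambda_{\le K}\subset\Lambda$ of multiplicities $\le K$. Apply (a) to the
constant functor on $\Lambda$. The object of multiplicity $l$ adds two
cells, of dimensions $2l-2$ and $2l-1$. So $|\Lambda_{\le K}|$ is the
$(2K-1)$--skeleton of a contractible complex with one cell in each
dimension. It is therefore $S^{2K-1}$.
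\end{proof}

When counting lattice points in Lemma~\ref{l:add}(b), we will use
\begin{equation}\label{e:count}
\gcd(p,n)-1=\#\{0<m<n:n\mid mp\},\qquad
\sum_{m=1}^{n-1}\Bigl(\Bigl\lfloor\frac{mp}n\Bigr\rfloor+
\Bigl\lceil\frac{mp}n\Bigr\rceil\Bigr)=(n-1)p .
\end{equation}
The second identity follows by pairing $m$ with $n-m$.

\section{The proof of Theorem~\ref{t:cells}}\label{s:cells}

\subsection*{A combinatorial model}

Fix $n$. A \emph{sequence} is a strictly increasing map $X\colon\Z\to\R$
with $X(i+n)=X(i)+1$. For $f\in\MM_n$, write $X\prec_fY$ if $X(i)<Y(f(i))$
for all $i$. Put
\[
f^\dagger(j)=\min\{i:f(i)>j\},\qquad f^*(i)=1-f(-i).
\]
Both operations reverse the order of $\MM_n$ and send $\si_a$ to
$\si_{1-a}$.

Write $w=z_\ell\cdots z_1$ as a word in the letters $a_j^{\pm1}$ and $c_i$,
and let $X_0(i)=i/n$. Then $\rho\in V(H)$ if and only if there are
sequences $X_1,\ldots,X_\ell$ with
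\begin{equation}\label{e:chain}
X_j<z_j(X_{j-1})\quad(1\le j\le\ell),\qquad
X_\ell(i)>(H(i)+\tfrac12)/n .
\end{equation}
For the two letters of a square $a^2$, the inequalities are to be read as
$X_j(i)>a(X_{j-1}(-i))$ and $X_{j+1}(i)<a(X_j(-i))$.

For fixed $\rho$, the solutions of~\eqref{e:chain} form a convex set once
the remaining letters of $w$ are applied to each $X_j$. For fixed
sequences, the solutions $\rho$ also form a convex set; the condition on
$c_i$ is $\psi_i(X_j)<\psi_i(X_{j-1})+s_i$. By (A), $V(H)$ is equivalent to
the open set of tuples of sequences for which some $\rho$ exists.

We describe this set one block of $w$ at a time, numbering the sequences of
each block from $0$.

For a commutator $[a,a']$, the graph of $a$ must pass above the points
$(X_3(i),X_4(i))$ and below the points $(X_2(j),X_1(j))$. This is possible
exactly when $X_3(i)\le X_2(j)$ implies $X_4(i)<X_1(j)$. Equivalently,
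$X_4\prec_{f}X_1$ and $X_2\prec_{f^\dagger}X_3$ for some $f$; one can take
$f(i)=\min\{j:X_3(i)\le X_2(j)\}$. Treating $a'$ in the same way, the
condition is
\[
X_4\prec_{f_1}X_1\prec_{f_2^\dagger}X_2\prec_{f_1^\dagger}X_3\prec_{f_2}X_0
\quad\text{for some }f_1,f_2\in\MM_n .
\]

For a square, the condition is that $X_0(-j)\le X_1(-i)$ implies
$X_2(i)<X_1(j)$. Equivalently,
\[
X_2\prec_fX_1\prec_{f^*}X_0\quad\text{for some }f\in\MM_n .
\]

For the letter $c_i$, the condition is
\[
X_1\prec_fX_0\quad\text{for some $f$ in}\quad
\Pi_i=\{f\in\MM_n:\rot(f-1)<s_i\}.
\]
Indeed, let $f$ be least with $X_1\prec_fX_0$. If $c_i(X_0)>X_1$, then
$c_i(X_0)>X_0\circ(f-1)$, and following a periodic orbit of $f-1$ gives
$\rot(f-1)<s_i$. Conversely, take $c\in G$ sending each interval
$[X_0(j),X_0(j+1)-\varepsilon]$ just above $X_1(j)$. Then
$\rot c\le\rot(f-1)<s_i$, so by~\eqref{e:average} some conjugate of
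$\tau_{s_i}$ exceeds $c$.

Let $\mathcal I$ be the poset of intervals $[f,f']$ of $\MM_n$, ordered by
reverse inclusion, and put
\[
\Pi=\mathcal I^k\times\Pi_0\times\cdots\times\Pi_r .
\]
An element $\mu\in\Pi$ labels the chain of relations $\prec$ running from
$X_\ell$ to $X_0$. An interval $[f,f']$ supplies the two labels $f$ and
$f'^\dagger$, or $f$ and $f'^*$. Let $\Phi(\mu)\in\MM_n$ be the composite
of the labels, minus $1$. The map $\Phi$ preserves order.

Let $O_\mu$ be the convex open set of tuples satisfying this chain and the
last inequality of~\eqref{e:chain}. It is non--empty exactly when
$\Phi(\mu)\ge H$: choose each sequence just below the bound given by the
next one in the chain. Also $O_\mu\cap O_{\mu'}=O_{\mu\wedge\mu'}$. By (B),
\begin{equation}\label{e:model}
V(H)\simeq|\Pi(H)|,\qquad\text{where }
\Pi(H)=\{\mu\in\Pi:\Phi(\mu)\ge H\}.
\end{equation}
This is natural in $H$ and compatible with $t$. On commutators and on the
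$\Pi_i$, the generator $t$ conjugates the labels by $\si_1$, so it fixes
shifts. On a square it changes the shift $\si_a$ to $\si_{a-2}$.

\subsection*{Links}

Call $\mu$ \emph{rigid} if $\Phi(\mu)$ is a shift, that is, if all its
labels are shifts. The link $|\Pi_{>\mu}|$ is the join of the links in the
factors, which we now compute for rigid $\mu$.

The link of $[\si_a,\si_{a+j}]$ is empty if $j=0$. If $j=1$ it is the
boundary $S^{n-1}$ of an $n$--cube. In general, the proper subintervals of
a non--trivial interval are covered by two contractible posets, consisting
of those missing the top and those missing the bottom. So the link is the
suspension of the open interval. For $j\ge2$ the open interval is
contracted by $f\mapsto f\wedge\si_{a+1}$.

The link of $\si_{a+1}$ in $\Pi_i$ is contracted by
$f\mapsto f\wedge\si_{a+2}$, unless $a=\lceil ns_i\rceil-1$. In that case
it is the nerve of $\{H\in I_n:H\ge\si_a,\ \rot H<s_i\}$. Apply
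Lemma~\ref{l:kan}(b) to the functor which is a point when $\rot h<s_i$ and
empty otherwise. It identifies the link with $|\C\downarrow(a,n)|$, where
$\C$ consists of the points of slope $<s_i$ in columns $<n$. By
Lemma~\ref{l:add}(b) and~\eqref{e:count}, this is $S^{\kappa_i-1}$, where
\[
\kappa_i=\sum_{m=1}^{n-1}\Bigl(2\lceil ms_i\rceil-1-
\Bigl\lfloor\frac{ma}n\Bigr\rfloor-\Bigl\lceil\frac{ma}n\Bigr\rceil\Bigr)
=2\sum_{m=1}^{n-1}\lceil ms_i\rceil-(n-1)\lceil ns_i\rceil .
\]
Summing over $i$ gives
\begin{equation}\label{e:kappa}
0\le\kappa:=\sum_i\kappa_i=\la_{n-1}-(n-1)d_n .
\end{equation}

Thus the rigid elements with non--contractible link correspond to the cells
of $\R^k$. A $j$--cell corresponds to an element $\mu$ with $j$ intervals
of length one and $k-j$ of length zero. For this element,
\begin{equation}\label{e:link}
|\Pi_{>\mu}|\simeq S^{nj+\kappa-1},\qquad \Phi(\mu)=\si_{d_n+1-j}.
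\end{equation}
Put $\nu(p)=\la_{n-1}-(n-1)(p-1)$.

\begin{prop}\label{p:column}
Up to equivalence, $V(p,n)$ is obtained from $L_{n-1}V(p,n)$ by attaching
one cell of dimension $\nu(p)+j$ for each $j$--cell of $\R^k$ with
$j\le d_n+1-p$.
\end{prop}

\begin{proof}
For $H'\ge\si_p$, let $N(H')=|\{H\in I_n:\si_p\le H\le H'\}|$. By
Lemma~\ref{l:kan}(b) and~\eqref{e:model},
\begin{equation}\label{e:pair}
\bigl(V(p,n),L_{n-1}V(p,n)\bigr)\simeq
\colim_{\mu\in\Pi(\si_p)}\bigl(\mathrm{pt},N(\Phi(\mu))\bigr).
\end{equation}
If $H'\in I_n$, then $N(H')$ is a cone. Also, $N(\si_{q+1})$ is the union
of the $N(\si_q+J)$ over proper subsets $J$. So $N$ sends the cube
$[\si_q,\si_{q+1}]$ to a pushout for $q\geq p$. Since
$N(\si_p)=\emptyset$, we get $N(\si_q)\simeq S^{(n-1)(q-p)-1}$.

Every element of $\Pi$ has finitely many elements above it, so we may add
the elements in decreasing order. Adding $\mu$ attaches the pair
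$(\mathrm{pt},N(\Phi(\mu)))\times(\mathrm{pt},|\Pi_{>\mu}|)$. This is
trivial unless $\mu$ corresponds to a $j$--cell of $\R^k$. In that case,
by~\eqref{e:kappa} and~\eqref{e:link}, it is a cell of dimension
\[
(n-1)(d_n+1-j-p)+nj+\kappa=\nu(p)+j .\qedhere
\]
\end{proof}

\subsection*{The end of the proof}

The space $P$ is the increasing union of the open sets $V(1,3^m)$. By
Lemma~\ref{l:hom}(b), the points $(1,3^m)$ are cofinal among the lattice
points of positive slope. Hence
\begin{equation}\label{e:P}
P\simeq\colim_{p\ge1,\ n\ge1}V(p,n).
\end{equation}
Add these points in order of increasing $n$ and, within a column, of
increasing $p$. Let $\C$ be the set of points preceding $v=(p,n)$. The
points of $\C$ which map to $v$ lie in earlier columns, so
$\colim_{\C\downarrow v}V=L_{n-1}V(v)$. By Lemma~\ref{l:add}(b)
and~\eqref{e:count}, $|v\downarrow\C|\simeq S^{\omega-1}$, where
\begin{equation}\label{e:omega}
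\omega=\sum_{m=1}^{n-1}\Bigl(\Bigl\lfloor\frac{mp}n\Bigr\rfloor+
\Bigl\lceil\frac{mp}n\Bigr\rceil-1\Bigr)+2(p-1)=(n+1)(p-1).
\end{equation}
By Lemma~\ref{l:add}(a), each cell of Proposition~\ref{p:column} gives two
cells of the mapping torus, of dimensions
\[
\nu(p)+j+\omega+\epsilon=\la_{n-1}+2(p-1)+j+\epsilon,\qquad\epsilon=0,1 .
\]
Setting $i=p-1$ and using Proposition~\ref{p:hol} proves
Theorem~\ref{t:cells}.\qed

\section{The proof of Theorem~\ref{t:main}}\label{s:main}

We now approximate $P$ from both sides, in the category of spectra. Let
$E=\Sigma^\infty_+V$, and put $L_m=L_mE$ and $R_m=R_mE$ for $m\ge1$. Let
$L_0=0$, and let $R_0$ be the constant functor with value the sphere
spectrum $S^0$.

For $m\ge1$, the nerve of the points in columns $\le m$ which receive a map
from a given point is an infinite join of non--empty spaces. It is
therefore contractible, and $R_mR_0\simeq R_0$. So we have maps
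\[
L_0\to L_1\to\cdots\to E\to\cdots\to R_1\to R_0 .
\]
Define
\[
\Om_m=\cof(L_m\to R_m),\qquad Y_m=\cof(L_m\to R_{m-1}).
\]
A bar will denote evaluation at $(1,N)$ with $N>m$, which does not depend
on $N$. Thus $\bar L_m$ is the part of the colimit~\eqref{e:P} coming from
the columns $\le m$. For $m\ge1$, $\bar R_m$ is the limit of $E$ over the
points of slope $\le0$ in those columns.

\subsection*{A single column}

Fix $n$, and write $d=d_n$ and $\la=\la_{n-1}$. Consider the cofiber
sequence $Q\to\Om_{n-1}\to Q'$, where
\[
Q=\cof(L_{n-1}\to E),\qquad Q'=\cof(E\to R_{n-1}).
\]
These three functors vanish on the columns $<n$, hence on $I_n$. We
abbreviate $(p,n)$ to $p$. Let $C_j$ be the free abelian group on the
$j$--cells of $\R^k$.

\begin{lem}\label{l:sphere}
Put $j=d+1-p$.
\begin{enumerate}
\item[(a)] $\Om_{n-1}(p)\simeq S^{\nu(p)}$. In particular,
$\bar\Om_{n-1}\simeq S^{\la_{n-1}}$.
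\item[(b)] $Q'(p)=0$ if $j\ge k$. In general the homology of $Q'(p)$ is a
single group $Z_j$, in degree $\nu(p)+\max(j+1,0)$. We have $Z_j=\Z$ for
$j<0$, and for $0\le j\le k$ there are exact sequences
\[
0\to Z_j\to C_j\to Z_{j-1}\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $C(p)$ be the total cofiber of $E$ on the cube $[\si_p,\si_{p+1}]$.
By~\eqref{e:model}, it is the wedge of the suspended links of the elements
$\mu$ with $\Phi(\mu)=\si_p$. By~\eqref{e:link}, it is a wedge of spheres
with homology $C_j$ in degree $\nu(p)+j$. Lemma~\ref{l:kan}(a) gives
$\Om_{n-1}(p)\simeq\Sigma^{n-1}\Om_{n-1}(p+1)$ and a cofiber sequence
\begin{equation}\label{e:step}
\Sigma^{n-1}Q'(p+1)\to Q'(p)\to\Sigma C(p).
\end{equation}
The displacement of $w$ is bounded on $\mathcal R$, so $V(v)=\mathcal R$
when the slope of $v$ is very negative. Hence $Q'(p)=0$ for $p\ll0$.
By~\eqref{e:step}, $Q'(p)=0$ whenever $j\ge k$.

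For (a) it is therefore enough to show that $Q(p)$ has the homology of
$S^{\nu(p)}$ when $j\ge k$. Put $\Xi=\cof(\Sigma^\infty_+N\to S^0)$, so
that $Q(p)=\colim\Xi\circ\Phi$ by~\eqref{e:pair}. Filtering by the
subposets $\Pi(\si_q)$ gives a chain complex generated by the cells of
$\R^k$. The boundary of a generator $\mu$ involves only generators
$\mu'>\mu$, that is, faces of $\mu$.

We claim that each face $\mu'$ of codimension one occurs with coefficient
$\pm1$. The elements $\mu$ and $\mu'$ differ in one factor $\mathcal I$.
Dividing by the links in the other factors reduces the computation to the
face poset of an $n$--cube. On this poset $\Xi\circ\Phi$ vanishes except at
the whole cube and at its two extreme vertices. Collapse the boundary of
the cube onto the star of the vertex $\mu'$. This identifies the
coefficient with the degree of the map
\[
\Sigma^{n-1}\Xi(\Phi(\mu))\to\Xi(\Phi(\mu'))
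\]
defined by the cube $[\mu,\mu']$. Now $\Phi$ maps $[\mu,\mu']$
isomorphically onto some $[\si_q,\si_{q+1}]$, which $\Xi$ sends to a
pushout. So the map is an equivalence, and the claim follows.

The incidence signs on the edges define a rank one local system on $\R^k$,
which is necessarily trivial. After changing the signs of generators, our
complex is therefore the cellular chain complex of $\R^k$. This proves (a).

By~\eqref{e:step} and descending induction on $j$, the spectrum $Q'(p)$ has
no homology below degree $\nu(p)+j+1$. By (a) and
Proposition~\ref{p:column}, it has none above degree $\nu(p)+\max(j+1,0)$,
and it equals $S^{\nu(p)}$ if $j<0$. The exact sequences come
from~\eqref{e:step}.
\end{proof}

\begin{lem}\label{l:Y}
\begin{enumerate}
\item[(a)] If $n$ is low, $\bar\Om_{n-1}\to\bar Y_n$ is an equivalence. If
$n$ is high, $\bar\Om_n\to\bar Y_n$ is an equivalence.
\item[(b)] If $n$ is middle, put $a=\la+d+1$. Then $\bar Y_n$ is a wedge of
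a countable infinity of copies of $S^a$ and, if $\Sigma$ is orientable, of
a countable infinity of copies of $S^{a+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $n$ is low, column $n$ adds no cells, so $\bar L_{n-1}\simeq\bar L_n$.
For any $n$, the spectrum
\[
W=\cof(\bar\Om_n\to\bar Y_n)\simeq\cof(\bar R_n\to\bar R_{n-1})
\]
is the limit of $Q'$ over the points of slope $\le0$ in columns $\le n$. If
$n$ is high, $Q'$ vanishes at all these points by
Lemma~\ref{l:sphere}(b). This proves (a). From now on $0\le d\le k-2$.

\smallskip\noindent\emph{Step 1: $\bar Y_n$ is $(a-1)$--connected.}
The factorization $L_n\to L_nR_{n-1}\to R_{n-1}$ gives a cofiber sequence
\[
L_nQ'\to Y_n\to\Theta,\qquad\Theta=\cof(L_n\Om_{n-1}\to\Om_{n-1}).
\]
By Lemma~\ref{l:add} and~\eqref{e:omega}, $L_nQ'(1,n+1)$ is filtered with
quotients $(\Sigma^{(n+1)i}Q'(i+1))_{h\Z}$, $i\ge0$. By
Lemma~\ref{l:sphere}, the $i$--th quotient starts in degree at least
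$\la+2i+\max(d-i+1,0)\ge a$. So it suffices to prove $\Theta(1,n+1)=0$.

The functor $\Theta$ vanishes on the columns $\le n$ and sends the cubes of
column $n+1$ to pushouts. Hence, for every integer $m\ge0$,
\[
\Theta(1,n+1)\simeq\Sigma^{mn(n+1)}\Theta(v),\qquad
v=(1+m(n+1),\,n+1).
\]
No point in a column $<n$ has slope between those of $v$ and $(1+mn,n)$,
endpoints included. So $\Om_{n-1}(v)$ is a sphere of dimension
$\nu(1+mn)=\la-mn(n-1)$.

Next, $L_n\Om_{n-1}(v)$ is the colimit over the points of slope $>m$ in
columns $\le n$. The count~\eqref{e:omega}, with $p$ replaced by $p-mn$,
filters it with quotients
\[
(S^{\nu(p)+(n+1)(p-mn-1)})_{h\Z},\qquad p>mn .
\]
These also start in degree at least $\la-mn(n-1)$. Thus $\Theta(1,n+1)$ is
$(\la+2mn-1)$--connected for every $m$, and it vanishes.

\smallskip\noindent\emph{Step 2: a spectral sequence for $W$.}
Put $q_0=k-2-d$, so that $\la_n=a-1-q_0$. By Step~1 and
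Lemma~\ref{l:sphere}(a), $H_*(\bar Y_n)$ is a subgroup of $H_*(W)$, with
quotient a single $\Z$ in degree $a-q_0$.

Compute $W$ by adding the points $(-q,n)$, $q=0,1,\ldots$, to the earlier
columns, using the dual of Lemma~\ref{l:add}(a). At the $q$--th step
$|\C\downarrow v|\simeq S^{\omega'-1}$, where
\[
\omega'=\sum_{m=1}^{n-1}\Bigl(\Bigl\lfloor\frac{mq}n\Bigr\rfloor+
\Bigl\lceil\frac{mq}n\Bigr\rceil+1\Bigr)+2q=(n-1)(q+1)+2q .
\]
The new fiber is the homotopy fixed point spectrum
$(\Sigma^{-\omega'}Q'(-q))^{h\Z}$. It vanishes for $q>q_0$. The homology of
$\Sigma^{-\omega'}Q'(-q)$ is $Z_{d+1+q}$, in degree $a+1-q$.

We obtain a spectral sequence for $H_*(W)$ with two rows, indexed by
$0\le q\le q_0$. The upper row consists of the $t$--invariants of these
groups, in degree $a+1-q$. The lower row consists of their coinvariants, in
degree $a-q$. The first differential raises $q$ by one within each row. The
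second goes from position $q$ of the lower row to position $q+2$ of the
upper row.

The substitutions $a_j\mapsto\tau_1a_j$ define an action of $\Z^k$ on the
functor $V$. It translates the cells of $\R^k$ by $n\Z^k$. Let
$\Gamma=\Z^k$ if $\Sigma$ is orientable, and let $\Gamma$ be its first
$k-1$ factors otherwise. Note that $\Gamma\neq0$, since $k\ge2$. We will
take dimensions over the fraction field of $\Q[\Gamma]$ and call them
$\Gamma$--ranks. A module of finite rank over $\Z$ has $\Gamma$--rank zero.

\smallskip\noindent\emph{Step 3: $\Sigma$ is non--orientable.}
Up to sign, $t$ translates the generators of $C_j$ by $(2,\ldots,2)$. So
$C_j$ and its subgroup $Z_j$ have no invariants, and the upper row is zero.
For $j\ge1$, the sequences of Lemma~\ref{l:sphere}(b) remain exact on
coinvariants. Hence the lower row consists of free abelian groups, and
$H_*(W)$ vanishes above degree $a$ and is free in degree $a$.

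The coinvariants of $C_j$ have $\Gamma$--rank $2n^{k-1}\binom kj$. Those of
$Z_j$, for $j\ge1$, therefore have $\Gamma$--rank $2n^{k-1}\binom{k-1}j$.
Since
\begin{equation}\label{e:euler}
\sum_{j=d+1}^{k-1}(-1)^j\binom{k-1}j=\pm\binom{k-2}d\ne0 ,
\end{equation}
and the homology of $W$ below degree $a$ has finite rank, $H_a(W)$ has
positive $\Gamma$--rank. So $H_*(\bar Y_n)$ is free of countably infinite
rank, concentrated in degree $a$.

\smallskip\noindent\emph{Step 4: $\Sigma$ is orientable.}
Now $t$ fixes every rigid element. The spheres in~\eqref{e:link} and in
Lemma~\ref{l:add}(b) are joins of odd spheres on which $t$ acts trivially,
and of boundaries of simplices and cubes which it rotates cyclically. So
$t$ acts on $C_j$ by $(-1)^{(n-1)j+\kappa}$ and on $S^{\omega'}$ by
$(-1)^{\omega'}$. For $j=d+1+q$, the product of these signs is $(-1)^\la$
by~\eqref{e:kappa}. This is $1$, because $\chi$ is even. Both rows
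therefore consist of the free abelian groups $Z_{d+1+q}$.

The element $\tau_1$ is central in $G$ and acts trivially on $\mathcal R$.
It thus defines a circle action on all the limits above, compatible with
the filtration. Since $\tau_1=t^n$, the resulting operator of degree one is
the norm map from coinvariants to invariants, which is multiplication by
$n$. It commutes with the first differential up to sign. The groups are
torsion free, so the two rows are isomorphic complexes. Let $H^q$ denote
their common homology at position $q$.

Below degree $a$, the homology of $W$ is at most the single $\Z$ in degree
$a-q_0$. Hence $H^{q_0}=\Z$ if $q_0\ge1$, and the second differential
$H^q\to H^{q+2}$ is injective for $1\le q<q_0$. By descending induction,
$H^q$ is $0$ or $\Z$ for every $q\ge1$.

The group $H^0$ lies in $Z_{d+1}$, so it is free. It has positive
$\Gamma$--rank by~\eqref{e:euler}, because $Z_j$ has $\Gamma$--rank
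$n^k\binom{k-1}j$. Now $H_{a+1}(W)=H^0$, while $H_a(W)$ is an extension of
$\ker(H^0\to H^2)$ by $H^1$. Both groups are free of countably infinite
rank, and there is no homology in higher degrees. The same is then true of
$\bar Y_n$.

Finally, an $(a-1)$--connected spectrum with free homology concentrated in
degrees $a$ and $a+1$ is a wedge of spheres, since its Hurewicz map is
surjective in these degrees.
\end{proof}

\subsection*{The end of the proof}

Put $U_n=\cof(\bar L_n\to S^0)$, so that $U_0=\bar\Om_0$. By~\eqref{e:P},
$\colim U_n$ is the suspension spectrum of the unreduced suspension of $P$.
The square
\[
\begin{array}{ccc}
\bar\Om_{n-1}&\longrightarrow&\bar Y_n\\
\downarrow&&\downarrow\\
U_{n-1}&\longrightarrow&U_n
\end{array}
\]
is a pushout, because both rows have cofiber
$\Sigma\cof(\bar L_{n-1}\to\bar L_n)$. The map $\bar\Om_n\to U_n$ factors
through $\bar Y_n$. Setting $\bar Y_0=\bar\Om_0$, we conclude that
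$\colim U_n$ is the colimit of the zigzag
\[
\bar Y_0\leftarrow\bar\Om_0\to\bar Y_1\leftarrow\bar\Om_1\to
\bar Y_2\leftarrow\cdots,\qquad\bar\Om_n\simeq S^{\la_n}.
\]

If $n$ is both high and low, both arrows into $\bar Y_n$ are equivalences,
and we omit $n$. For the remaining $n$ there are three cases.
\begin{itemize}
\item If $n$ is high, the arrow from $\bar\Om_n$ is an equivalence. The
other is null, because $\la_{n-1}<\la_n$.
\item If $n$ is low, the arrow from $\bar\Om_{n-1}$ is an equivalence. The
other is null, because $\la_n<\la_{n-1}$.
\item If $n$ is middle, both arrows are null, because $\la_{n-1}$ and
$\la_n$ are less than $\la_{n-1}+d_n+1$.
\end{itemize}
Count $0$ as high. The zigzag splits, and its colimit is the wedge of
$S^{\la_n}$ for each peak, $S^{\la_n+1}$ for each valley, and $\bar Y_n$
for each middle $n$. A peak at $0$ would give
$\widetilde H_{-1}(P)\ne0$, so it occurs only if $P$ is empty.
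Desuspending once proves Theorem~\ref{t:main}.\qed

\section{The proof of Corollary~\ref{c:main}}\label{s:cor}

For $n\le2$, every shift is comparable with every element of $\MM_n$. So an
interval not contained in a cube has contractible link, and such intervals
can be discarded in~\eqref{e:model}. For $n=1$ each $\Pi_i$ has a greatest
element, and it follows that
\begin{equation}\label{e:V11}
V(1,1)\text{ is equivalent to the $d_1$--skeleton of }\R^k .
\end{equation}

\subsection*{Components}

Let $\Sigma$ be orientable, so that every $\la_n$ is even.
By~\eqref{e:kappa}, cells of dimension $\le1$ come only from points $(1,n)$
with $\la_{n-1}=0$ and $d_n\ge0$, and $d_n=0$ if such an $n$ is greater
than $1$. When $d_n=0$, the point $(1,n)$ adds one vertex for each element
of $\Z^k$. Each of these is fixed by $t$, so its $1$--cell is a loop. When
$d_1>0$, the point $(1,1)$ adds a connected space by~\eqref{e:V11}. This
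proves (b).

\subsection*{The case $e(M)\ge0$}

We may assume that $\T(M)$ is non--empty. If $n$ is divisible by all the
$\alpha_i$, then $d_n=-\chi-ne(M)$, so $n$ is not high. Consider the first
integer which is not high. It is either middle, or low and preceded by a
peak. By Theorem~\ref{t:main}, $\T(M)$ is not acyclic.

\subsection*{The case $e(M)<0$}

Now $\sum_i\lceil ns_i\rceil\ge1$, so $d_n\ge k-1$ for all $n$, and
$d_n\to\infty$. By Theorems~\ref{t:cells} and~\ref{t:main}, $P$ is
non--empty and acyclic. It suffices to prove that $\pi_1(P)$ is cyclic.
Indeed $P$ is then weakly contractible, and $\T(M)$, being open in an
affine Fr\'echet space, has the homotopy type of a CW complex.

If $k=0$, the first $n$ with $d_n\ge0$ contributes a circle, and all other
cells have dimension $\ge2$.

If $k\ge1$ and $d_1=0$, then $k=1$, $\la_1=1$ and $\la_n\ge2$ for $n\ge2$.
Here $t$ permutes the cells of Proposition~\ref{p:column} freely, with two
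orbits in each dimension. So the homotopy orbit space needs only one cell
for each orbit. The resulting $1$--skeleton is a connected graph with two
vertices and at most two edges, and its fundamental group is cyclic.

If $k\ge1$ and $d_1\ge1$, then $\la_n\ge2$ for all $n\ge1$. So $\pi_1(P)$
is a quotient of $\pi_1(V(1,1)_{h\Z})$, and it suffices to show that
$V(1,1)\to P$ is trivial on $\pi_1$. By~\eqref{e:V11}, $V(1,1)$ is simply
connected unless $k=2$ and $d_1=1$. Assume the latter. Then
$\sum\lceil s_i\rceil=1$ and $s=-e(M)$ lies in $(0,1]$.

Let $V^\circ$ be the functor defined by the word $u$ alone, on the space of
pairs $(a_1,a_2)$. Working in $\MM_2$, put
\[
O=V^\circ(\si_{-1}+\{0\})\cup V^\circ(\si_{-1}+\{1\}).
\]
The cubes of $\MM_2$ form a contractible chain $\mathcal L$ of squares. On
the faces of $\mathcal L\times\mathcal L$ we have $\Phi\ge\si_{-1}$, with
equality only on the $4$--cells. By~\eqref{e:model}, $O$ is equivalent to
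the $3$--skeleton of $\mathcal L\times\mathcal L$, so it is simply
connected.

Let $P'\subset P$ be the locus where $(a_1,a_2)\in O$ and all the $\psi_i$
are equal to one map $\psi$. There $w=u\,\psi^{-1}\tau_s\psi$. On $O$ we
have $\rot u\ge0$, so by~\eqref{e:average} the fibers of $P'\to O$ are
non--empty. They are convex, so $P'$ is simply connected by (A).

Finally, the condition $c_i(z)>z'$ is convex in $\psi_i$, and solvable
exactly when $z'<z+\lceil s_i\rceil$. Inserting intermediate points as
in~\eqref{e:chain} shows that the set of $(\psi_i)$ with
$c_r\cdots c_0(0)>y$ is contractible if $y<1$ and empty otherwise. The same
holds if the $\psi_i$ are required to be equal, because $0<s\le1$. By (A),
both $V(1,1)$ and $V(1,1)\cap P'$ project by equivalences onto the subset
$\{u(1)>3/2\}$ of $O$. Thus $V(1,1)\to P$ factors through $P'$ up to weak
homotopy, and it is trivial on $\pi_1$.\qed

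\end{document}
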